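\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\SSS}{\mathcal{S}}
\newcommand{\VSet}{\mathcal{V}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ito}{\to_{\mathsf{i}}}
\newcommand{\liftto}{\rightrightarrows}
\newcommand{\iliftto}{\rightrightarrows_{\mathsf{i}}}
\newcommand{\edl}{\operatorname{edl}}
\newcommand{\edh}{\operatorname{edh}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\td}{\mathsf{d}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\tg}{\mathsf{g}}

\title{From Innermost to Full Almost-Sure Termination by Induction on the Number of Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{From Innermost to Full AST by Induction}
\institute{}

\begin{document}
\maketitle

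\begin{abstract}
Kassing, Frohn, and Giesl showed that a non-overlapping linear probabilistic term rewrite
system is almost-surely terminating (AST) as soon as it is innermost AST, and likewise for
positive and strong AST. Their proof rearranges an infinite tree of rewrite steps
infinitely often and analyzes the limit. We give a proof that needs only a one-step
commutation lemma and a short induction. It shows that, for every $n$, each innermost
rewrite sequence minimizes the probability of reaching a normal form within $n$ steps. All
three statements follow at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whether a computation with a term rewrite system (TRS) terminates can depend on the order
in which redexes are contracted. Automatic termination provers are most successful for the
innermost order, so it is useful to know when this order is the worst case. Classical
answers are due to O'Donnell~\cite{ODonnell77} for orthogonal TRSs and to
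Gramlich~\cite{Gramlich95} for non-overlapping TRSs and, more generally, locally confluent
overlay systems.

In a \emph{probabilistic} TRS (PTRS)~\cite{BK02,BG05,ADY20}, the result of a rule
application is drawn from a distribution. One then asks for termination with probability~1
(\emph{almost-sure termination}, AST), or for a finite expected number of steps
(\emph{positive} and \emph{strong} AST, abbreviated PAST and SAST). Kassing, Frohn, and
Giesl~\cite{KFG24} found that orthogonality is no longer enough in this setting. Their main
theorem states that the innermost and the full version of each of these properties agree
for PTRSs that are non-overlapping and \emph{linear}. This makes techniques for innermost
AST such as~\cite{KG23} applicable to full rewriting. The journal version~\cite{KG25}
elaborates the proofs and adds results on expected complexity and modularity.

The proof in~\cite{KFG24} represents a rewrite sequence as a possibly infinite tree. It
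selects a topmost step that is not innermost, traces an innermost redex through the whole
subtree below that step, and rebuilds the subtree so that this redex is contracted first.
One has to verify that the new tree is valid and has the same termination probability. The
operation is then repeated infinitely often, and the limit tree is compared with the
original one. For PAST, a further argument follows the descendants of every leaf through
all these trees.

We prove the same theorem without transforming any rewrite sequence. Let $P_n(t)$ be the
worst-case probability that the term $t$ reaches a normal form within $n$ steps. We show by
induction on $n$ that every innermost step from $t$ is a worst-case first step. The
induction step commutes two single rewrite steps and exchanges two finite sums. Hence all
innermost sequences attain $P_n$ for all $n$, and this one fact covers AST, PAST, and SAST.
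No trees, redex tracing, or limits of transformations are needed, and no earlier result is
used as a black box.

The ingredients have well-known origins. Comparing strategies by induction from a condition
on one-step peaks is van Oostrom's method of \emph{random descent}~\cite{vO07}, which goes
back to Newman~\cite{Newman42}. Faggian~\cite[Sect.~6.3 and~8]{Faggian22} carried it over
to probabilistic rewriting, for termination probabilities as well as expected times. Her
criteria are the closest precedent for our induction. The functions $P_n$ are the usual
finite-horizon value functions of a Markov decision process~\cite{Puterman94}. Our
commutation lemma is the familiar analysis of non-critical peaks~\cite{BN98}, and the same
two cases occur inside the tree construction of~\cite{KFG24}. For ordinary TRSs, a related
comparison with the lengths of innermost reductions appears in~\cite{PZ05}. What we add is
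the combination of these ideas into a short direct proof. In particular, steps that erase a
redex, and thereby put two sequences out of step, are handled by the trivial inequality
$P_n \leq P_{n+1}$.

Sect.~\ref{sec:pre} and Sect.~\ref{sec:ptrs} fix the notation. Sect.~\ref{sec:main}
contains the complete proof of the main theorem. In Sect.~\ref{sec:variants}, the same
argument yields the criteria of~\cite{KFG24} for weak AST, leftmost-innermost AST, and
spare PTRSs. We conclude in Sect.~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:pre}

Our notation for terms follows~\cite{BN98}. Terms are built from a possibly infinite
signature and an infinite set $\VSet$ of variables, and $\VSet(t)$ is the set of variables
of $t$. We write $t|_\pi$ for the subterm of $t$ at position $\pi$, and $t[s]_\pi$ for the
result of replacing it by $s$. A position $\tau$ is \emph{above} $\pi$, and $\pi$ is
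\emph{below} $\tau$, if $\tau$ is a proper prefix of $\pi$. Two different positions are
\emph{parallel} if neither is above the other. The term $t\{z \mapsto s\}$ arises from $t$
by substituting $s$ for the variable $z$. A term is \emph{linear} if no variable occurs in
it more than once.

\section{Probabilistic Term Rewriting}\label{sec:ptrs}

We use the setting of~\cite{ADY20,KFG24}. A \emph{multi-distribution} is a finite multiset
$\mu = \{p_1 : t_1, \ldots, p_m : t_m\}$ of terms $t_j$ with weights $p_j > 0$ that sum
to~1. We abbreviate it by $\{p_j : t_j\}_j$ and let $p \cdot \mu = \{p\,p_j : t_j\}_j$. A
\emph{PTRS} $\SSS$ is a possibly infinite set of rules $\ell \to \{p_j : r_j\}_j$, where
$\ell \notin \VSet$ and $\VSet(r_j) \subseteq \VSet(\ell)$ for all $j$.

An instance $\ell\sigma$ of a left-hand side is a \emph{redex}. If $t|_\pi = \ell\sigma$,
then there is a \emph{step} $t \to \{p_j : t[r_j\sigma]_\pi\}_j$ at position $\pi$. Its
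result is determined by $t$, $\pi$, and the rule. The step is \emph{innermost}, written
$\ito$, if no proper subterm of $\ell\sigma$ is a redex. An innermost step is
\emph{leftmost} if there is no redex at a parallel position to the left of $\pi$. A term
without redexes is a \emph{normal form}. Every other term admits a leftmost-innermost step.

Two rules with left-hand sides $\ell$ and $\ell'$, renamed apart, \emph{overlap} if $\ell'$
unifies with $\ell|_\chi$ for a non-variable position $\chi$ of $\ell$. The case of a rule
meeting itself at the root is excluded. $\SSS$ is \emph{non-overlapping} if no rules
overlap. It is \emph{left-linear} if all left-hand sides $\ell$ are linear,
\emph{right-linear} if all terms $r_j$ are linear, and \emph{linear} if both hold.

\begin{definition}[Lifting]
We write $\{p_j : t_j\}_j \liftto \bigcup_j p_j \cdot \nu_j$ if, for each $j$, either
$t_j \to \nu_j$, or $t_j$ is a normal form and $\nu_j = \{1 : t_j\}$. A \emph{rewrite
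sequence} $\vec\mu = (\mu_n)_{n \in \IN}$ is an infinite sequence
$\mu_0 \liftto \mu_1 \liftto \cdots$. Allowing only innermost steps gives the relation
$\iliftto$ and the \emph{innermost} rewrite sequences. Other restrictions of $\to$ are
lifted in the same way.
\end{definition}

Every multi-distribution starts a leftmost-innermost, and hence an innermost, rewrite
sequence. Let $|\mu|$ be the total weight of the normal forms in $\mu$. Along a rewrite
sequence, $|\mu_n|$ is non-decreasing.

\begin{definition}[AST, PAST, SAST]
The \emph{expected derivation length} of $\vec\mu$ is
$\edl(\vec\mu) = \sum_{n=0}^\infty (1 - |\mu_n|)$. The \emph{expected derivation height}
$\edh(t)$ of a term is the supremum of $\edl(\vec\mu)$ over all rewrite sequences with
$\mu_0 = \{1:t\}$. A PTRS is
\begin{itemize}
\item \emph{fAST} if $\lim_{n\to\infty} |\mu_n| = 1$ for all rewrite sequences $\vec\mu$,
\item \emph{fPAST} if $\edl(\vec\mu) < \infty$ for all rewrite sequences $\vec\mu$,
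\item \emph{fSAST} if $\edh(t) < \infty$ for all terms $t$.
\end{itemize}
Here ``f'' stands for full rewriting. Restricting to innermost sequences gives
$\edh_{\mathsf{i}}$ and \emph{iAST}, \emph{iPAST}, \emph{iSAST}. Restricting to
leftmost-innermost sequences gives \emph{liAST}, \emph{liPAST}, \emph{liSAST}.
\end{definition}

\section{From iAST to fAST}\label{sec:main}

Our goal is the following theorem (see Sect.~4.1 of~\cite{KFG24}, and App.~B of its full
version for SAST).

\begin{theorem}[From Innermost to Full Rewriting, \cite{KFG24}]\label{thm:main}
Let $\SSS$ be a non-overlapping and linear PTRS. Then:
\begin{align*}
\SSS \text{ is fAST}  &\iff \SSS \text{ is iAST}\\
\SSS \text{ is fPAST} &\iff \SSS \text{ is iPAST}\\
\SSS \text{ is fSAST} &\iff \SSS \text{ is iSAST}
\end{align*}
\end{theorem}

\subsection{Commuting Two Steps}

We first show that an innermost step commutes with any other step, unless the other step
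erases its redex. This is the only place where the hypotheses on $\SSS$ enter.

\begin{lemma}[Commutation]\label{lem:comm}
Let $\SSS$ be non-overlapping and linear. Let $t \ito \mu = \{p_j : s_j\}_j$ and
$t \to \nu = \{q_k : t_k\}_k$, where $\mu \neq \nu$. Then there are terms $u_{jk}$ such that
\begin{enumerate}
\item[(a)] for each $j$, we have $s_j \to \{q_k : u_{jk}\}_k$, and
\item[(b)] for each $k$, we have $t_k \ito \{p_j : u_{jk}\}_j$, or $u_{jk} = t_k$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the first step contract the redex $\rho = t|_\pi$ to $\{p_j : \rho_j\}_j$, so that
$s_j = t[\rho_j]_\pi$. Let the second step apply the rule $\ell \to \{q_k : r_k\}_k$ to
$t|_\tau = \ell\sigma$. We have $\tau \neq \pi$, since otherwise non-overlappingness would
force both steps to use the same rule, giving $\mu = \nu$. As the first step is innermost,
$\tau$ is not below $\pi$.

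Put $w = t[z]_\pi$ for a fresh variable $z$. We claim that the second rule still applies to
$w$ at $\tau$, and that in the resulting step $w \to \{q_k : w_k\}_k$, each $w_k$ contains
$z$ at most once.
\begin{itemize}
\item If $\tau$ is parallel to $\pi$, then $w|_\tau = \ell\sigma$, and
  $w_k = w[r_k\sigma]_\tau$ contains $z$ exactly once.
\item If $\tau$ is above $\pi$, then by non-overlappingness, $\rho$ does not sit at a
  non-variable position of $\ell$. So $\pi = \tau.\alpha.\beta$, where $\ell|_\alpha$ is a
  variable $x$. Let $\sigma'$ agree with $\sigma$, except that
  $\sigma'(x) = \sigma(x)[z]_\beta$. As $x$ occurs only once in $\ell$, we have
  $w|_\tau = \ell\sigma'$. As $x$ occurs at most once in $r_k$, the term
  $w_k = w[r_k\sigma']_\tau$ contains $z$ at most once.
\end{itemize}
Now instantiate $z$ in the step $w \to \{q_k : w_k\}_k$. Substituting $\rho$ gives back the
second step, so $t_k = w_k\{z \mapsto \rho\}$. Substituting $\rho_j$ gives (a), where
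$u_{jk} = w_k\{z \mapsto \rho_j\}$. If $z$ does not occur in $w_k$, then $u_{jk} = t_k$ for
all $j$. Otherwise $z$ occurs exactly once, and contracting $\rho$ at that position of
$t_k$ yields $\{p_j : u_{jk}\}_j$. This step is innermost because no proper subterm of
$\rho$ is a redex. This proves (b). \qed
\end{proof}

\begin{example}
Take the rules $\tg \to \{\half : \tg, \half : \bot\}$ and
$\tf(x) \to \{\half : \tc(x), \half : \bot\}$, and let $t = \tf(\tg)$. Then $w = \tf(z)$,
$w_1 = \tc(z)$, and $w_2 = \bot$, and the terms $u_{jk}$ are as follows:
\[
\begin{array}{l|c@{\qquad}c}
 & \;t_1 = \tc(\tg) & t_2 = \bot\\ \hline
s_1 = \tf(\tg)  & \tc(\tg)  & \bot\\
s_2 = \tf(\bot)\; & \tc(\bot) & \bot
\end{array}
\]
Each row is a step from $s_j$. The first column is an innermost step from $t_1$. The second
column is constant, as the redex $\tg$ has been erased.
\end{example}

Neither half of linearity can be dropped from Thm.~\ref{thm:main}. In~\cite{KFG24}, the two
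non-overlapping PTRSs
\begin{align*}
\SSS_1 :\quad \tg &\to \{\tfrac34 : \td(\tg), \tfrac14 : \bot\} & \td(x) &\to \{1 : \tc(x,x)\}\\
\SSS_2 :\quad \ta &\to \{\half : \tb, \half : \tc\} & \tf(x,x) &\to \{1 : \tf(\ta,\ta)\}
\end{align*}
are shown to be iPAST but not fAST. They violate the two parts of the claim about $w$: in
$\SSS_1$, the step from $\td(z)$ duplicates $z$, and in $\SSS_2$, the term $\tf(z,\ta)$ is
not a redex.

\subsection{Innermost Steps Are the Worst Case}

\begin{definition}[$P_n$]\label{def:P}
If $t$ is a normal form, let $P_n(t) = 1$ for all $n \in \IN$. Otherwise, let
\[
P_0(t) = 0 \qquad\text{and}\qquad P_{n+1}(t) = \inf\,\{P_n(\nu) \mid t \to \nu\}.
\]
Here, $P_n$ is extended to multi-distributions by
$P_n(\{p_j : t_j\}_j) = \sum_j p_j\,P_n(t_j)$.
\end{definition}

All these values lie in $[0,1]$, and $P_0(\mu) = |\mu|$. For every PTRS and every $n$, we
have
\begin{align}
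P_n(t) &\leq P_{n+1}(t) && \text{for all terms } t, \label{eq:mono}\\
P_{n+1}(\mu) &\leq P_n(\nu) && \text{whenever } \mu \liftto \nu. \label{eq:step}
\end{align}
Indeed, \eqref{eq:mono} is clear for $n = 0$, and it passes from $n$ to $n+1$ by taking
infima. For \eqref{eq:step}, apply Def.~\ref{def:P} to each term of $\mu$ and sum up.

\begin{lemma}[Innermost Steps Attain the Infimum]\label{lem:inf}
Let $\SSS$ be non-overlapping and linear. If $t \ito \mu$, then $P_{n+1}(t) = P_n(\mu)$ for
all $n \in \IN$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all innermost steps simultaneously. We have to show
$P_n(\mu) \leq P_n(\nu)$ for every step $t \to \nu$. We may assume $\nu \neq \mu$ and use
the notation of Lemma~\ref{lem:comm}. By (a), no $s_j$ is a normal form. So $P_0(\mu) = 0$,
which settles the case $n = 0$. For $n > 0$, we get
\[
P_n(\mu) = \sum_j p_j\, P_n(s_j)
\;\leq\; \sum_{j,k} p_j\, q_k\, P_{n-1}(u_{jk})
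\;\leq\; \sum_k q_k\, P_n(t_k) = P_n(\nu).
\]
The first inequality holds by (a) and Def.~\ref{def:P}. For the second, fix $k$ and
consider the sum $\sum_j p_j\,P_{n-1}(u_{jk})$. In the first case of (b), it equals
$P_n(t_k)$ by the induction hypothesis. In the second case, it equals $P_{n-1}(t_k)$, which
is at most $P_n(t_k)$ by~\eqref{eq:mono}. \qed
\end{proof}

\begin{corollary}[Comparing Rewrite Sequences]\label{cor:compare}
Let $\SSS$ be non-overlapping and linear. If $\vec\mu$ is an innermost rewrite sequence and
$\vec\nu$ is any rewrite sequence with $\nu_0 = \mu_0$, then $|\mu_n| \leq |\nu_n|$ for all
$n \in \IN$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:inf}, equality holds in \eqref{eq:step} for $\iliftto$. Hence
\[
|\mu_n| = P_0(\mu_n) = \cdots = P_n(\mu_0) = P_n(\nu_0) \leq \cdots \leq P_0(\nu_n) = |\nu_n|,
\]
where each of the two chains consists of $n$ applications of \eqref{eq:step}. \qed
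\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}]
The directions ``$\Longrightarrow$'' hold because innermost rewrite sequences are rewrite
sequences. Conversely, given a rewrite sequence $\vec\nu$, choose any innermost rewrite
sequence $\vec\mu$ with $\mu_0 = \nu_0$. By Cor.~\ref{cor:compare},
\[
\lim_{n\to\infty} |\nu_n| \;\geq\; \lim_{n\to\infty} |\mu_n|
\qquad\text{and}\qquad
\edl(\vec\nu) \;\leq\; \edl(\vec\mu).
\]
So iAST implies fAST, and iPAST implies fPAST. The second inequality also gives
$\edh(t) \leq \edh_{\mathsf{i}}(t)$ for every term $t$, so iSAST implies fSAST. \qed
\end{proof}

\section{Further Variants of AST}\label{sec:variants}

The proof of Thm.~\ref{thm:main} is complete. We now show that three other criteria
of~\cite{KFG24} need no new induction. The reason is that the structure of terms played no
role after Lemma~\ref{lem:comm}.

\begin{lemma}[Comparing Two Relations]\label{lem:abstract}
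Let $\SSS$ be any PTRS and let $A$ be a set of terms such that all steps from $A$ lead to
multi-distributions on $A$. Let ${\to_1} \subseteq {\to_2} \subseteq {\to}$, where every
term in $A$ is a normal form or has a $\to_1$-step. Suppose that for all $t \in A$, the
statement of Lemma~\ref{lem:comm} on steps from $t$ holds with $\to_1$ in place of $\ito$
and $\to_2$ in place of $\to$.

Then $|\mu_n| \leq |\nu_n|$ for all $n$, whenever $\vec\mu$ is a $\liftto_1$-sequence,
$\vec\nu$ is a $\liftto_2$-sequence, and $\mu_0 = \nu_0$ is a multi-distribution on $A$. In
particular, $|\mu_n| = |\nu_n|$ if ${\to_1} = {\to_2}$.
\end{lemma}

\begin{proof}
Define $P_n$ on $A$ as in Def.~\ref{def:P}, with the infimum taken over $\to_2$-steps. The
proofs of \eqref{eq:mono}, \eqref{eq:step}, Lemma~\ref{lem:inf}, and Cor.~\ref{cor:compare}
then apply word for word. \qed
\end{proof}

\subsection{From wAST to fAST}

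A PTRS is \emph{weakly} AST (\emph{wAST}) if for each term $t$, some rewrite sequence
$\vec\mu$ with $\mu_0 = \{1:t\}$ satisfies $\lim_{n\to\infty}|\mu_n| = 1$. Requiring
$\edl(\vec\mu) < \infty$ instead defines \emph{wPAST}. A PTRS is \emph{non-erasing} if
$\VSet(r_j) = \VSet(\ell)$ for all rules $\ell \to \{p_j : r_j\}_j$ and all $j$.

\begin{theorem}[From wAST/wPAST to fAST/fPAST, \cite{KFG24}]
Let $\SSS$ be non-overlapping, linear, and non-erasing. Then $\SSS$ is fAST iff it is wAST,
and it is fPAST iff it is wPAST.
\end{theorem}

\begin{proof}
Consider any two steps from $t$ with different results. Name their positions $\pi$ and
$\tau$ such that $\tau$ is not below $\pi$. Then the construction in Lemma~\ref{lem:comm}
applies, and since $\SSS$ is non-erasing, every $w_k$ contains $z$ exactly once. Thus
$s_j \to \{q_k : u_{jk}\}_k$ and $t_k \to \{p_j : u_{jk}\}_j$ for all $j$ and $k$. This
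conclusion is symmetric in the two steps. So Lemma~\ref{lem:abstract} applies to the set of
all terms, with ${\to_1} = {\to_2} = {\to}$, and $|\mu_n|$ depends only on $\mu_0$ and $n$.
It therefore suffices to find one sequence with limit~1 (or with finite $\edl$) from each
$\mu_0$. If $\SSS$ is wAST (or wPAST), we take the weighted union of such sequences for the
finitely many terms of $\mu_0$. The converse directions are trivial. \qed
\end{proof}

\subsection{From liAST to iAST}

\begin{theorem}[From Leftmost-Innermost to Innermost, \cite{KFG24}]
Let $\SSS$ be non-overlapping. Then $\SSS$ is iAST (iPAST, iSAST) iff it is liAST (liPAST,
liSAST).
\end{theorem}

\begin{proof}
Two innermost steps with different results take place at parallel positions. In this case,
the proof of Lemma~\ref{lem:comm} does not use linearity. Moreover, the steps in (a)
contract the unchanged redex $\ell\sigma$, so they are innermost. Thus
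Lemma~\ref{lem:abstract} applies to the set of all terms, with
${\to_1} = {\to_2} = {\ito}$. Hence every innermost sequence has the same values $|\mu_n|$
as a leftmost-innermost sequence with the same start. \qed
\end{proof}

\subsection{From Right-Linearity to Spareness}

A symbol is \emph{defined} if it is the root of a left-hand side. A term is \emph{basic} if
its root is defined and no other symbol occurrence in it is. A step that applies the rule
$\ell \to \{q_k : r_k\}_k$ to $\ell\sigma$ is \emph{spare} if $\sigma(x)$ is a normal form
for each variable $x$ that occurs more than once in some $r_k$. A PTRS is
\emph{spare}~\cite{FG17,KFG24} if all steps are spare in all rewrite sequences that start
with $\{1:t\}$ for a basic term $t$. A termination property holds \emph{on basic terms} if
it holds when only these sequences are considered.

\begin{theorem}[From Innermost to Full Rewriting on Basic Terms, \cite{KFG24}]
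Let $\SSS$ be non-overlapping, left-linear, and spare. Then $\SSS$ is fAST (fPAST, fSAST)
on basic terms iff it is iAST (iPAST, iSAST) on basic terms.
\end{theorem}

\begin{proof}
Let $A$ be the set of terms reachable from basic terms. All steps from $A$ are spare. The
proof of Lemma~\ref{lem:comm} used right-linearity only to see that $x$ occurs at most once
in each $r_k$. For $t \in A$ this follows from spareness, because $\sigma(x)$ contains the
redex $\rho$. So Lemma~\ref{lem:abstract} applies to $A$, with ${\to_1} = {\ito}$ and
${\to_2} = {\to}$, and we conclude as for Thm.~\ref{thm:main}. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For non-overlapping linear PTRSs, every innermost strategy minimizes the probability of
termination within any given number of steps. This follows from commuting two steps and an
induction, and it implies the main theorem of~\cite{KFG24} for AST, PAST, and SAST, with no
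finiteness assumption on the rules or the signature. We have not treated the statements
of~\cite{KFG24} on simultaneous rewriting. They are separate from the main theorem, and the
reader should consult~\cite{KG25} for corrections to the section that contains them. Nor
does our argument settle the question from~\cite{KFG24} whether non-overlappingness can be
relaxed to locally confluent overlay systems.

\end{document}
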